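\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pas}{\partial_s}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
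\DeclareMathOperator{\dist}{dist}

\title[Higher-order flows of networks]{Higher-order geometric flows of networks:\\ rough data, collapse and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gradient flows of order $2m$ of planar networks introduced by Benatti and Pluda. For every $m\ge2$ and all admissible boundary conditions, we prove well-posedness for initial data of class $C^1$, and we show that a solution either degenerates or exists for all times and converges smoothly. For prescribed junction angles that are smaller than $\pi$, or generic, no assumption on the evolution is needed: the flow continues through finitely many collapses of curves and converges to a critical network. The main tool is a {\L}ojasiewicz inequality whose constants depend only on an energy bound.
\end{abstract}

\maketitle

\noindent\underline{\smash{Keywords}}: higher-order geometric flows, networks, rough initial data, global existence, convergence, {\L}ojasiewicz inequality.

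\tableofcontents

\section{Introduction}

A complete theory of a geometric flow should say from which data the flow can start, what happens when it stops, and where it goes when it does not stop. For networks, the last two questions are tied to a loss of compactness: bounded curvature energy does not prevent a curve from shrinking to a point, or the curves at a junction from becoming tangent.

We consider the $L^2$-gradient flow of
\[
\E(\gamma)=\E_m(\gamma)+\frac12\ell(\gamma),\qquad \E_m(\gamma)=\frac12\int_\gamma|\pas^m\gamma|^2\,ds,\qquad m\ge2,
\]
on planar networks $\gamma=(\gamma^1,\dots,\gamma^N)$, where $\ell$ is the length. Benatti and Pluda \cite{BP26} identified a large class of admissible boundary conditions for this flow. Their Theorem 1.1 gives short-time existence and uniqueness for data in $W^{2m-2m/p}_p\subset C^{2m-1}$ that satisfy all boundary conditions up to order $2m-1$. Their Theorem 1.2 gives global existence provided that the solution stays uniformly non-degenerate. This means that
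\[
\Delta(\gamma)=\min\{\ell(\gamma^1),\dots,\ell(\gamma^N),\sigma(\gamma)\}
\]
stays bounded away from zero, where $\sigma$, defined in \eqref{eq:sigma}, vanishes for instance when all tangents at a junction are parallel. They leave convergence and stability open.

We strengthen both theorems. Throughout, $m\ge2$ and a set of admissible boundary conditions are fixed. The first result lowers the regularity of the initial network to the scale-invariant class $C^1$ and drops all compatibility conditions of order greater than one.

\begin{theorem}\label{thm:short}
Let $\gamma_0$ be a non-degenerate network of class $C^1$ satisfying the boundary conditions of order zero and one. Then there is a unique maximal solution $(\gamma_t)_{t\in[0,T_{\max})}$ starting from $\gamma_0$, and it is smooth for $t>0$. If $\gamma_0\in H^m$ satisfies all Dirichlet conditions, then $\E(\gamma_t)\uparrow\E(\gamma_0)$ as $t\downarrow0$.
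\end{theorem}

The existence time is uniform on $C^1$-neighborhoods. Since the energy gives compactness in $C^1$, this replaces the higher-order energy estimates of \cite{BP26}. The second result describes the long-time behavior.

\begin{theorem}\label{thm:long}
For every maximal solution, exactly one of the following holds.
\begin{enumerate}
\item $T_{\max}=+\infty$, and $\gamma_t$ converges smoothly as $t\to+\infty$ to a non-degenerate critical network.
\item $\Delta(\gamma_t)\to0$ as $t\to T_{\max}$.
\end{enumerate}
\end{theorem}

Thus non-degeneracy along a single sequence of times gives global existence, and it also gives convergence, without subsequences or translations. Stability of local minimizers follows in Corollary~\ref{cor:stability}.

One would like to remove alternative (2). For a fixed topology this is impossible: for every $m$, each of the two kinds of degeneration occurs in finite time (Proposition~\ref{prop:examples}). When the angles at the junctions are prescribed, however, we obtain an unconditional statement by contracting the curves that vanish. The precise setting is in Section~\ref{sec:angles}. It includes networks of any topology with $120^\circ$ junctions.

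\begin{theorem}\label{thm:global}
Consider networks with prescribed angles and, possibly, fixed endpoints. Assume that at the free junctions all consecutive angles are smaller than $\pi$, or that the angles are non-resonant, which holds outside a closed set of measure zero. Then, from every initial network of class $C^1$, the flow with contractions exists for all $t\ge0$ and is unique. It is continuous in $C^1$, its energy is non-increasing, and it is smooth at all but at most $N$ positive times. As $t\to+\infty$ it converges in $C^{m-1}$, and the limit, with its collapsed curves contracted, is a critical network.
\end{theorem}

The usual {\L}ojasiewicz--Simon inequality holds near a given regular critical point, so it cannot be used while a curve is collapsing. We prove instead an inequality on a whole sublevel set of the energy. Here $V$ is the normal velocity of the flow.

\begin{theorem}\label{thm:loj}
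For every $\Lambda>0$ there are a finite set $\Sigma\subset\R$, an exponent $\alpha\in(0,1)$ and a constant $C$ such that
\begin{equation}\label{eq:loj}
\dist(\E(\gamma),\Sigma)^\alpha\le C\int_\gamma|V|\,ds
\end{equation}
for every smooth regular network with $\E(\gamma)\le\Lambda$ that satisfies the boundary conditions.
\end{theorem}

No lower bound on $\Delta(\gamma)$ is assumed. In particular, $\E$ has finitely many critical values below each level, and every trajectory of finite energy has finite length in $L^2$, even if it degenerates.

Some questions remain open here. We do not continue the flow past a junction that becomes tangential. In alternative (2) of Theorem~\ref{thm:long}, we prove that a limit exists only under the criterion of Proposition~\ref{prop:limit}, which always applies in the setting of Theorem~\ref{thm:global}. We also do not exclude a drop of the energy at a contraction time.

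\subsection{Comparison with earlier work}
For closed curves and $m=2$, global existence is due to Polden and to Dziuk, Kuwert and Sch\"atzle \cite{DKS02}. Convergence was proved by Mantegazza and Pozzetta \cite{MP21}, who also treated higher-order flows of closed hypersurfaces \cite{MP22}. Convergence for clamped curves is in \cite{DPS16}. These convergence results follow Simon's method \cite{Sim83}, as do those of Pluda and Pozzetta \cite{PP24} on the motion of networks by curvature.

For the elastic flow of networks, short-time existence goes back to \cite{GMP19}. Long-time existence under uniform non-degeneracy is proved in \cite{DLP19,GMP20}, with subconvergence in \cite{DLP19}. The survey \cite{MPP21} reports numerical evidence of collapse. Del Nin, Pluda and Pozzetta \cite{DPP21} described the limits of elastic networks with prescribed angles and bounded energy. We use their observation that collapsing curves become straight and so transmit the angle conditions. For networks and general $m$, the closest work is \cite{BP26}. We take from it the class of boundary conditions and the pairing of the orders $i$ and $2m-1-i$, but we do not use its existence theorems.

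Scale-invariant spaces for geometric flows with rough data were used by Koch and Lamm \cite{KL12}. See \cite{CHN26} for mean curvature flow with boundary, \cite{RS24} for clamped elastic curves in the energy space, and \cite{MW26} for higher-order flows of closed curves. Graph parametrizations with a tangential correction at the junctions appear in \cite{DGK14,PP24}. The proof of Theorem~\ref{thm:loj} combines a reduction in the spirit of Morse's broken geodesics with Kurdyka's inequality \cite{Kur98}.

\section{Networks and their flow}

A \emph{network} is an $N$-tuple of $C^1$ curves $\gamma^e:[0,1]\to\R^2$. Unless stated otherwise, curves have constant speed, and convergence refers to this parametrization. A curve of speed zero is \emph{collapsed} and has zero energy. A network without collapsed curves is \emph{regular}.

On a regular curve we write $\tau=(\cos\theta,\sin\theta)$ for the unit tangent, $\nu$ for its rotation by $\pi/2$, and
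\[
z_i=\pas^{i-1}\theta,\qquad i\ge1,
\]
so that $z_2=k$ is the curvature. We give $z_i$ the \emph{weight} $i-1$. The weight of a polynomial in $z_2,z_3,\dots$ with coefficients smooth in $z_1$ is its weighted degree.

The ends of the curves are labeled by $j=1,\dots,2N$. A quantity with superscript $j$ is evaluated at the end $j$, with the curve oriented away from that end. In boundary conditions, $z_i$ stands for $(z_i^j)_j$, and similarly for other quantities. The positions of the ends form the vector $p(\gamma)\in(\R^2)^{2N}$.

\subsection{First variation}
We have $\E=\int L\,ds$, where $L-\frac12=\frac12|\pas^{m-1}\tau|^2$ is a homogeneous polynomial of weight $2m-2$ in $z_2,\dots,z_m$. It equals $\frac12z_m^2$ plus monomials with at least three factors. Set $P_m=0$ and
\[
P_{i-1}=\frac{\partial L}{\partial z_i}-\pas P_i\quad(i=m,\dots,1),\qquad
F=P_0\nu+\Big(L-\sum_{i=1}^{m-1}P_iz_{i+1}\Big)\tau .
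\]

\begin{lemma}
The vector $\pas F$ is normal. If $\pas F=V\nu$, then the variation in the direction $\varphi$ is
\begin{equation}\label{eq:var}
\delta\E=-\int_\gamma V\ip{\varphi,\nu}\,ds-\sum_{j=1}^{2N}\Big(\ip{F^j,\varphi^j}+\sum_{i=1}^{m-1}P_i^j\,\delta z_i^j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\pas\varphi=\lambda\tau+\delta\theta\,\nu$. Then $\delta(ds)=\lambda\,ds$ and $\delta z_{i+1}=\pas\delta z_i-\lambda z_{i+1}$. Since $\partial L/\partial z_i=P_{i-1}+\pas P_i$, we get
\[
\delta(L\,ds)=\Big(\pas\sum_{i=1}^{m-1}P_i\,\delta z_i+\ip{F,\pas\varphi}\Big)ds,
\]
and we integrate by parts. Invariance under reparametrization gives $\ip{\pas F,\tau}=0$.
\end{proof}

For $0\le i\le m-1$, the polynomial $P_i$ is homogeneous of weight $2m-2-i$. The weights of $F$ and $V$ are $2m-2$ and $2m-1$. Up to monomials with at least two factors among $z_2,z_3,\dots$,
\begin{equation}\label{eq:leading}
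P_i\simeq(-1)^{m-1-i}z_{2m-1-i},\qquad F\simeq(-1)^{m-1}z_{2m-1}\nu+\tfrac12\tau,\qquad V\simeq(-1)^{m-1}z_{2m}+\tfrac12k .
\end{equation}

\subsection{Boundary conditions}

\begin{definition}
A set of \emph{admissible boundary conditions} is given by:
\begin{itemize}
\item an affine subspace $\X\subset(\R^2)^{2N}$, whose space of directions we call $K$;
\item for $1\le i\le m-1$, an $\R^{d_i}$-valued polynomial $B_i$ in $\cos z_1^j,\sin z_1^j,z_2^j,\dots,z_i^j$ $(1\le j\le 2N)$ of weight at most $i-1$, where $d_i\ge0$;
\item a union $\Theta$ of connected components of $\{B_1=0\}$ on which each matrix $\partial B_i/\partial z_i$ has rank $d_i$. These matrices depend only on $z_1$.
\end{itemize}
Let $z=(z_1,\dots,z_{m-1})$ and $P=(P_1,\dots,P_{m-1})$, and let $M$ be the analytic manifold $\{z:z_1\in\Theta,\ B_2=\dots=B_{m-1}=0\}$. The \emph{Dirichlet conditions} are
\[
p(\gamma)\in\X,\qquad z\in M.
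\]
Those of order zero and one are $p(\gamma)\in\X$ and $z_1\in\Theta$. The \emph{Neumann conditions} are
\[
(F^j)_j\perp K,\qquad P\perp T_zM.
\]
\end{definition}

A regular network is \emph{non-degenerate} if
\begin{equation}\label{eq:sigma}
\sigma(\gamma)=\min\Big\{\sum_j\ip{\xi^j,\nu^j}^2:\xi\in K,\ |\xi|=1\Big\}>0,
\end{equation}
with $\sigma=1$ when $K=\{0\}$.

\begin{remark}
This contains the setting of \cite{BP26}. In the notation of that paper, $K=\ker a$. The matrix $\partial B_i/\partial z_i$ consists of the nonzero rows of $(a_{ijil})_{j,l}$, which are independent because they are triangular with unit diagonal. The Neumann conditions there are the two orthogonality relations above, written in a basis. Finally, $\sigma=0$ exactly when $\det A(\nu)=0$ at some junction. By compactness of the set of normals, the two notions of uniform non-degeneracy agree.
\end{remark}

\begin{definition}
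An \emph{initial datum} is a non-degenerate $C^1$ network with $p(\gamma)\in\X$ and $z_1\in\Theta$. A \emph{solution} on $[0,T)$ is a family of non-degenerate networks $\gamma_t=\gamma(t,\cdot)$, continuous in $C^1$ and smooth in $(t,x)$ for $t>0$, which for $t>0$ satisfies $\ip{\pat\gamma,\nu}=V$ and all boundary conditions. A smooth regular network is \emph{critical} if it satisfies $V=0$ and all boundary conditions.
\end{definition}

Since we use constant speed, uniqueness of solutions means geometric uniqueness. By \eqref{eq:var}, for $t>0$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\E(\gamma_t)=-\int_{\gamma_t}V^2\,ds .
\end{equation}

\subsection{Compactness}
Let $K_0$ be the set of $\xi\in K$ that take the same value at the two ends of each curve. Translating each curve by the corresponding vector preserves the energy, the boundary conditions and the flow.

\begin{lemma}\label{lem:compact}
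\leavevmode
\begin{enumerate}
\item For every $\eps>0$ there is $\eps'>0$ such that a curve with $\ell^{2m-3}\E_m\le\eps'$, dilated to unit length, is $\eps$-close in $H^m$ to a segment.
\item A sequence of regular networks with $p(\gamma)\in\X$ and bounded energy has a subsequence which, after translations in $K_0$, converges in $C^{m-1}$ and weakly in $H^m$. The energy is lower semicontinuous along it. On each curve that collapses, the oscillation of $\tau$ tends to zero.
\item If moreover the networks are smooth and $\norm{V}_{L^2}\to0$, then the curves that do not collapse converge in $C^{2m-1}$ to smooth curves with $V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quantity $\ell^{2m-3}\E_m$ is scale invariant. If $\ell=1$ and $\pas^{m-1}\tau\to0$ in $L^2$, a subsequence of the tangents converges in $H^{m-1}$ to a polynomial with values in the unit circle, that is, to a constant.

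(2) On each curve $|\pax\gamma|=\ell$ and $\norm{\pax^m\gamma}_{L^2}^2=2\ell^{2m-1}\E_m$. The chords $\gamma^e(1)-\gamma^e(0)$ are bounded and determine $p(\gamma)$ modulo $K_0$. This gives a bound in $H^m$ and the semicontinuity. The last claim follows from (1).

(3) On these curves the length is bounded below and $k$ is bounded in $L^2$. By the Gagliardo--Nirenberg inequality, a monomial of weight $2m-1$ with $n\ge2$ factors has $L^2$ norm at most $C\norm{k}_{H^{2m-2}}^{\beta}$, where $\beta=\frac{4m-3-n}{4m-4}<1$. By \eqref{eq:leading}, the curves are bounded in $H^{2m}$. Their limits solve the ordinary differential equation $V=0$ and are therefore smooth.
\end{proof}

\section{Short-time existence}

Fix an initial datum $\gamma_*$ and parametrize it by arclength on the disjoint union $I$ of the intervals $[0,\ell(\gamma_*^e)]$. Nearby data are transferred to $I$ by linear changes of variable. The evolving curves constructed below need not have constant speed until they are reparametrized at the end. We write $r=t^{1/2m}$, and we always take $T\le1$ so small that $T^{1/2m}\le\frac1{10}\min_e\ell(\gamma_*^e)$.

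\subsection{Weighted H\"older spaces}
For $b>0$ not an integer and $\mu\in\R$, let $C^b_\mu$ be the space of functions on $(0,T]\times I$ with finite norm
\[
\norm{f}_{b,\mu}=\sup_{0<r^{2m}\le T}r^{-\mu}\,\norm{f(r^{2m}\cdot,r\,\cdot)}_{C^{b/2m,\,b}([1/2,1]\times r^{-1}I)} .
\]
We use the same notation for functions of $t$ alone. Let $[f]$ be the norm $\norm f_{2m-1/2,0}$ with the term $\sup|f|$ omitted. The following facts hold with constants independent of $T$.
\begin{itemize}
\item $\norm{fg}_{b,\mu+\mu'}\le C\norm f_{b,\mu}\norm g_{b,\mu'}$ and $\norm f_{b,\mu-1}\le T^{1/2m}\norm f_{b,\mu}$.
\item The operator $\pax$ lowers both indices by $1$, and $\pat$ lowers both by $2m$.
\item Composition with a smooth function $c$ is a smooth map of $C_0^b$, and $[c(f)]\le C[f]$ on bounded sets.
\end{itemize}

\subsection{Linear system}
For a scalar function $u$ on $I$, let $D^iu\in\R^{2N}$ be the vector of its $i$-th inward derivatives at the ends, with an extra sign $-1$ at the terminal ends. The sign accounts for the reversal of $\nu$ there. Define
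\[
Y_0=\{(\ip{\xi^j,\nu_*^j})_j:\xi\in K\},\qquad Y_i=\ker\frac{\partial B_i}{\partial z_i}(\gamma_*)\quad(1\le i\le m-1).
\]
By non-degeneracy, the map $K\to Y_0$ in this formula has an inverse $\iota$. Let $\Pi_i$ be the orthogonal projection onto $Y_i$, and put
\[
b_iu=(1-\Pi_i)D^iu,\qquad b_{2m-1-i}u=\Pi_iD^{2m-1-i}u\qquad(0\le i\le m-1).
\]
With $a=2m+\frac12$, set
\[
X^\mu=\{u\in C^a_\mu:b_0u=0\},\qquad Z^\mu=C^{a-2m}_{\mu-2m}\times\prod_{h=1}^{2m-1}C^{a-h}_{\mu-h}.
\]
The $h$-th factor in the product consists of functions of $t$ with values in the range of $b_h$.

\begin{lemma}\label{lem:linear}
For $\mu>0$, the operator $\Lin u=(\pat u+(-1)^m\pax^{2m}u,\ b_1u,\dots,b_{2m-1}u)$ is an isomorphism from $X^\mu$ to $Z^\mu$. The norm of its inverse is bounded independently of $T$.
\end{lemma}

\begin{proof}
\emph{Step 1: classical estimates.} Integration by parts gives
\begin{equation}\label{eq:green}
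(-1)^m\int v\,\pax^{2m}u=\int\pax^mu\,\pax^mv+\sum_{i=0}^{m-1}(-1)^{m-1-i}\ip{D^{2m-1-i}u,D^iv}.
\end{equation}
The sum vanishes if all $b_hu$ vanish and $D^iv\in Y_i$ for all $i$. Let $u$ be a decaying solution of $\lambda u+(-1)^m\pax^{2m}u=0$ on $2N$ half-lines, with all $b_hu=0$ and $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$. Then $\lambda\int|u|^2+\int|\pax^mu|^2=0$, so $u=0$. This is the Lopatinski\u\i--Shapiro condition.

Hence Solonnikov's Schauder theory \cite[Theorem 4.9]{Sol65} applies. To place all ends at one boundary point, one folds each interval at its midpoint. The resulting matching conditions satisfy the Lopatinski\u\i--Shapiro condition by the same computation. We use two consequences.
\begin{itemize}
\item[(S1)] If the data have the H\"older regularity of $Z^\mu$ and vanish near the initial time, there is a unique solution in $C^{a/2m,a}$ with zero initial value. Its norm is at most $C$ times the unweighted norm of the data.
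\item[(S2)] For a solution with zero data, the $C^{a/2m,a}$ norm on a parabolic cylinder is at most $C$ times the $L^2$ norm on a larger one. At the boundary, the cylinders are taken at all ends together.
\end{itemize}
The local estimate (S2) follows from (S1) by the usual cut-off and interpolation argument. The coefficients are constant and the estimates are proved by localization. Therefore the constants are uniform for bounded time intervals and spatial intervals of length at least one.

\emph{Step 2: a bound for the homogeneous problem.} Let $u$ solve the problem with zero data on $[t_0,t_1]$, where $t_1\le r^{2m}\le T$. We claim that, for each interval $I'\subset I$ of length $r$,
\begin{equation}\label{eq:uloc}
\frac1r\int_{I'}u(t_1)^2\,dx\le C\sup|u(t_0)|^2 .
\end{equation}
Let $d(x)$ be the distance to the nearest end, and let $x_0\in I'$. Choose a smooth $\phi$ comparable to $\exp(-|d(x)-d(x_0)|/r)$, equal to one and the same constant near all ends, with $|\pax^i\phi|\le Cr^{-i}\phi$ for $i\le m$. Then $D^i(\phi^2u)\in Y_i$. By \eqref{eq:green} and interpolation on intervals of length $r$,
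\[
\frac12\frac d{dt}\int\phi^2u^2=-\int\pax^mu\,\pax^m(\phi^2u)\le-\frac12\int\phi^2|\pax^mu|^2+Cr^{-2m}\int\phi^2u^2 .
\]
Gronwall's lemma and $\int\phi^2\le Cr$ give \eqref{eq:uloc}.

\emph{Step 3: dyadic decomposition.} Take data of norm one in $Z^\mu$. With a dyadic partition of unity in time, split them into pieces supported in $(2^{-n-1}T,2^{-n+1}T)$, $n\ge0$. Let $u_n$ be the corresponding solutions and $r_n=(2^{-n}T)^{1/2m}$.

Fix $t=r^{2m}\le T$ and consider the rescaled H\"older norm of $u_n$ on $[t/2,t]$. It vanishes if $t\le2^{-n-1}T$. If $t\le2^{-n+3}T$, it is at most $Cr_n^\mu$ by (S1) and scaling. If $t>2^{-n+3}T$, the same bound follows from (S2) and from \eqref{eq:uloc} with $t_0=2^{-n+1}T$. Since $\mu>0$, the sum of these bounds over $r_n\le2r$ is at most $Cr^\mu$. Thus $\sum_nu_n$ is a solution with the required estimate.

Finally, if $u\in X^\mu$ and $\Lin u=0$, then $\norm{u(t)}_{L^2}$ is non-increasing and tends to zero as $t\to0$. Hence $u=0$.
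\end{proof}

\subsection{The nonlinear problem}
We first write the boundary conditions, for $z_1$ near $z_1(\gamma_*)$, as $p(\gamma)\in\X$ together with equations $\mathcal B_h=0$, $1\le h\le2m-1$.

For $1\le i\le m-1$, let $\mathcal B_i$ be $B_i$ followed by the inverse of $\frac{\partial B_i}{\partial z_i}(\gamma_*):Y_i^\perp\to\R^{d_i}$. Given $y\in Y_i$, let $\zeta_i$ be its orthogonal projection onto $\ker\frac{\partial B_i}{\partial z_i}(z_1)$, and define recursively
\[
\zeta_h=-R_h(z_1)\sum_{l=i}^{h-1}\frac{\partial B_h}{\partial z_l}\zeta_l\qquad(i<h\le m-1),
\]
where $R_h$ is a smooth right inverse of $\partial B_h/\partial z_h$. Then $\zeta_h$ has weight at most $h-i$. For $z\in M$, the vectors $(0,\dots,0,\zeta_i,\dots,\zeta_{m-1})$ span $T_zM$ as $i$ and $y$ vary. Define $\mathcal B_{2m-1-i}\in Y_i$ and $\mathcal B_{2m-1}\in Y_0$ by
\[
\ip{\mathcal B_{2m-1-i},y}=(-1)^{m-1-i}\sum_{h=i}^{m-1}\ip{P_h,\zeta_h},\qquad
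\ip{\mathcal B_{2m-1},y}=(-1)^{m-1}\sum_j\ip{F^j,(\iota y)^j}.
\]
Each $\mathcal B_h$ has weight at most $h-1$. By \eqref{eq:leading}, the matrix $\partial\mathcal B_h/\partial z_h$ at $z_1(\gamma_*)$ is the projection that appears in $b_h$.

Let $\eta>0$. Choose a smooth unit vector field $\nn$ on $I$ with $|\nn-\nu_*|\le\eta$ and $\nn=\nu_*$ on $\partial I$. Choose cut-off functions $\chi_j$, equal to one near the end $j$, with disjoint supports on which $\tau_*$ oscillates by at most $\eta$. For $u\in X^\mu$ put
\[
\A u=u\,\nn+\sum_j\chi_j\ip{(\iota D^0u)^j,\tau_*^j}\,\tau_*^j .
\]
Then $p(\A u)=\iota D^0u\in K$. A \emph{background} is a smooth map $\Gamma:(0,T]\times I\to\R^2$ with $p(\Gamma)\in\X$ and
\[
\sup|\pax\Gamma-\tau_*|+[\pax\Gamma]+\norm{\pat\Gamma}_{a-2m,1-2m}\le\eta .
\]
We look for a solution $\gamma=\Gamma+\A u$. It satisfies $p(\gamma)\in\X$, and the remaining equations are
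\[
\Non(u)\coloneqq\big(\ip{\pat\gamma,\nu}-V,\ \mathcal B_1,\dots,\mathcal B_{2m-1}\big)=0 .
\]

\begin{lemma}\label{lem:nonlinear}
For small $\eta$, $\rho$ and $T$, the map $\Non$ is smooth from the ball $\{\norm u_{X^1}\le\rho\}$ to $Z^1$. On this ball, for $\mu\in\{1,m+1\}$,
\[
\norm{\Non(0)}_{Z^1}\le C\eta+o(1),\qquad
\norm{D\Non(u)w-\Lin w}_{Z^\mu}\le\big(C\eta+C\rho+o(1)\big)\norm w_{X^\mu}.
\]
Here $C$ depends only on $\gamma_*$ and the boundary conditions. The term $o(1)$ tends to zero as $T\to0$ for fixed $\nn$ and $\chi_j$, uniformly in the background.
\end{lemma}

\begin{proof}
Put $\eps=\eta+\rho+o(1)$. A derivative that falls on $\nn$ or $\chi_j$ does not lower the index $\mu$. Hence
\begin{equation}\label{eq:A}
\norm{\pax^i\A w-\nn\,\pax^iw}_{a-i,\mu-i}\le o(1)\norm w_{X^\mu}\qquad(1\le i\le2m).
\end{equation}
It follows that
\begin{equation}\label{eq:small}
\sup|\pax\gamma-\tau_*|+[\pax\gamma]+\norm{\pat\gamma}_{a-2m,1-2m}+\sum_{i=2}^{2m}\norm{\pax^i\gamma}_{a-i,1-i}\le C\eps .
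\end{equation}
An expression of weight at most $h-1$ is a sum of terms
\[
c(\pax\gamma)\big(\pax^{i_1}\gamma,\dots,\pax^{i_n}\gamma\big),\qquad n\ge0,\quad i_l\ge2,\quad\sum_l(i_l-1)\le h-1,
\]
where $c$ is a smooth function with values in multilinear forms. Such a term depends smoothly on $u$ as an element of $C^{a-h}_{1-h}$. Its norm is $O(\eps)$ if $n\ge1$, and $o(1)$ if $n=0$ and $h\ge2$. For $h=1$ we use $\mathcal B_1(\gamma_*)=0$. Taking $u=0$ and $\rho=0$ gives the first estimate.

Now differentiate such a term in the direction $w$. Each resulting term has exactly one factor $\pax^i\A w$, with $1\le i\le h$. If it also has a factor $\pax^{i_l}\gamma$, its norm in $C^{a-h}_{\mu-h}$ is $O(\eps)\norm w_{X^\mu}$ by \eqref{eq:small}. If it has no such factor and $i<h$, its norm is $o(1)\norm w_{X^\mu}$.

Only the terms with $i=h$ remain. They come from the principal part $|\pax\gamma|^{-h}\ip{\pax^h\A w,\nu}$ of $\delta z_h$. By \eqref{eq:small}, $|\pax\gamma|^{-h}\ip{\nn,\nu}=1+O(\eps)$ in $C_0^{a-1}$, and $\partial\mathcal B_h/\partial z_h$ differs from its value at $\gamma_*$ by $O(\eps)$ in the same space. By \eqref{eq:A} and \eqref{eq:leading}, these terms give $b_hw$ and $(-1)^m\pax^{2m}w$, up to the stated error.

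Finally, the derivative of $\ip{\pat\gamma,\nu}$ is $\ip{\pat\A w,\nu}+\ip{\pat\gamma,\delta\nu}$. It equals $\pat w$ up to the stated error, by \eqref{eq:small} and because $\ip{\nn,\nu}-1$ and $\chi_j\ip{\tau_*^j,\nu}$ are $O(\eps)$ in $C_0^{a-1}$.
\end{proof}

\subsection{Existence, smoothing and uniqueness}

\begin{proposition}\label{prop:local}
There are $T>0$ and a $C^1$-neighborhood $U$ of $\gamma_*$ in the set of initial data such that each $\gamma_0\in U$ generates a solution $S(t)\gamma_0$ on $[0,T]$. For $0<t\le T$, the map $S(t):U\to C^\infty$ is continuous. Any solution starting from $\gamma_0\in U$ agrees with $S(t)\gamma_0$ as long as both are defined.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} Choose $\rho$ small, then $\eta\ll\rho$, then $\nn$ and $\chi_j$, and finally $T$ small. By Lemmas~\ref{lem:linear} and~\ref{lem:nonlinear}, for every background the map $u\mapsto u-\Lin^{-1}\Non(u)$ sends the ball of radius $\rho$ in $X^1$ to itself. Its differential has norm at most $\frac12$ on $X^1$ and on $X^{m+1}$. The fixed point satisfies
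\begin{equation}\label{eq:fixed}
\norm u_{X^1}\le C\norm{\Non(0)}_{Z^1}\ll\rho .
\end{equation}
The same holds on each shorter time interval.

Extend each curve of $\gamma_0$ by point reflection through its ends. Let $\Gamma(t,\cdot)$ be the convolution of this extension with an even mollifier at scale $r$. Then $p(\Gamma)=p(\gamma_0)$. Let $\omega$ be the modulus of continuity of $\pax\gamma_0$. Since the convolution preserves affine functions,
\begin{equation}\label{eq:moll}
\begin{gathered}
r^{-1}|\Gamma-\gamma_0|+|\pax\Gamma-\pax\gamma_0|\le C\omega(r),\\
|\pax^i(t\pat)^l\Gamma|\le C_{i,l}\,r^{1-i}\omega(r)\quad\text{if }i\ge2\text{ or }l\ge1 .
\end{gathered}
\end{equation}
So $\Gamma$ is a background if $U$ and $T$ are small. By \eqref{eq:moll} and $\mathcal B_1(\gamma_0)=0$, the norm of $\Non(0)$ on $(0,T']$ tends to zero as $T'\to0$. By \eqref{eq:fixed}, $\gamma=\Gamma+\A u$ then tends to $\gamma_0$ in $C^1$ as $t\to0$. It is non-degenerate by \eqref{eq:small}.

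\emph{Step 2: smoothing.} We use Angenent's parameter trick \cite{Ang90}. For $\lambda$ near $1$ and $t\le T/2$, the function $u(\lambda t,x)$ lies in the ball of radius $\rho$. It solves the problem with $\Gamma(\lambda t,x)$ in place of $\Gamma$ and $\lambda^{-1}\pat$ in place of $\pat$. By \eqref{eq:moll}, this problem depends smoothly on $\lambda$ and on $\gamma_0\in C^1$, and so does its unique small solution. Hence $u$ is smooth in $t\in(0,T/2]$ with values in $C^{2m}(I)$, and each time derivative depends continuously on $\gamma_0$.

The equation expresses $\pax^{2m}u$ as a smooth function of $x$, of derivatives of $\Gamma$, and of $u,\dots,\pax^{2m-1}u$, $\pat u$, $D^0u$, $\pat D^0u$. By induction, the previous statement holds with values in every $C^l(I)$. We replace $T$ by $T/2$, reparametrize with constant speed, and obtain $S(t)\gamma_0$.

\emph{Step 3: solutions that are smooth up to $t=0$.} Let $\widetilde\gamma$ be such a solution, starting from $\gamma_0\in U$, and extend it smoothly a little beyond the ends. Put
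\[
\xi(t)=p(\widetilde\gamma_t)-p(\gamma_0)\in K,\qquad W=\Gamma-\gamma_0+\sum_j\chi_j\ip{\xi^j,\tau_*^j}\tau_*^j .
\]
Since $\omega(r)\le Cr$, the norm $\norm W_{a,1}$ on $(0,T']$ tends to zero as $T'\to0$. By the implicit function theorem, the equation
\[
\widetilde\gamma(t,x+v)-\widetilde u\,\nn(x)=\gamma_0(x)+W
\]
has a unique small solution $(v,\widetilde u)=G(t,x,W)$, where $G$ is smooth and $G(0,x,0)=0$. Writing $G=tG_1+G_2W$, we see that $\norm{(v,\widetilde u)}_{a,1}\to0$ as $T'\to0$.

At the end $j$, the solution is $v=0$, $\widetilde u=\ip{\xi^j,\nn}$. Hence $\widetilde u\in X^1$ and $\iota D^0\widetilde u=\xi$, and $\Gamma+\A\widetilde u$ is a reparametrization of $\widetilde\gamma$. Therefore $\Non(\widetilde u)=0$, and $\widetilde\gamma_t=S(t)\gamma_0$ for small $t$.

We can apply this with any time slice in the role of $\gamma_*$. It shows that two solutions which agree at a positive time agree at all later times.

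\emph{Step 4: arbitrary solutions.} Let $\widetilde\gamma$ be any solution starting from $\gamma_0\in U$. For small $t_0>0$ we have $\widetilde\gamma_{t_0}\in U$. Step 3 gives $\widetilde\gamma_{t_0+t}=S(t)\widetilde\gamma_{t_0}$ whenever both sides are defined. Letting $t_0\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Proposition~\ref{prop:local} gives a unique maximal solution. By \eqref{eq:energy} and lower semicontinuity, it remains to prove $\E(\gamma_t)\le\E(\gamma_0)$ for small $t$.

Suppose first that $\gamma_0$ is smooth, satisfies the Dirichlet conditions, and has $P_{m-1}=0$ at all ends. Take $\gamma_*=\gamma_0$ and the constant background $\Gamma=\gamma_0$. Then $\Non(0)$ is independent of time, and its components $\mathcal B_1,\dots,\mathcal B_m$ vanish. Thus $\Non(0)\in Z^{m+1}$, and the fixed point iteration started at $0$ converges also in $X^{m+1}$. By Step 2 the limit defines a solution, which is $\gamma_t$ by uniqueness. Since $\Gamma+\A u\to\gamma_0$ in $C^m$, the inequality follows from \eqref{eq:energy}.

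In general, note that $P_{m-1}-z_m$ depends only on $z_2,\dots,z_{m-1}$. So there is a smooth map $\overline\gamma$ that has the same derivatives as $\gamma_0$ up to order $m-1$ at the ends, and has $P_{m-1}=0$ there. Approximating $\gamma_0-\overline\gamma\in H^m_0$ by test functions, we get networks $\gamma_0^n\to\gamma_0$ in $H^m$ to which the first case applies. Then $\E(S(t)\gamma_0)=\lim_n\E(S(t)\gamma_0^n)\le\E(\gamma_0)$.
\end{proof}

\section{A uniform gradient inequality}

\subsection{The finite-dimensional inequality}
We call a set or a map \emph{definable} if it is globally subanalytic. Definable sets form an o-minimal structure. It contains the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. We use definable choice, the monotonicity theorem with uniform bounds in families, and Puiseux expansions in one variable; see \cite{DM96}. The next lemma is a form of Kurdyka's inequality \cite{Kur98}. We include its proof because our manifold is not closed.

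\begin{lemma}\label{lem:kurdyka}
Let $Q$ be a bounded definable $C^1$ submanifold of a Euclidean space, and let $f:Q\to\R$ be bounded, definable and $C^1$. Then $\dist(f,\Sigma)^\alpha\le C|\nabla f|$ on $Q$ for some finite set $\Sigma$, some $\alpha\in(0,1)$ and some $C$.
\end{lemma}

\begin{proof}
The function $g(c)=\inf\{|\nabla f(q)|:f(q)=c\}$ is definable on $f(Q)$. Suppose that it vanishes on an interval. Choose there a definable family $q_\eps(c)$ with $f(q_\eps(c))=c$ and $|\nabla f(q_\eps(c))|<\eps$. These curves are piecewise $C^1$ with speed at least $1/\eps$. But their coordinates are bounded and have a bounded number of intervals of monotonicity, so their lengths are bounded. This is a contradiction, so $g$ has finitely many zeros.

Away from these zeros, choose a definable curve $q(c)$ with $f(q(c))=c$ and $|\nabla f(q(c))|\le2g(c)$. Outside a finite set $\Sigma$, which we take to contain the boundary of $f(Q)$, it is $C^1$ and $1\le2g|q'|$. Since $q$ is bounded, its Puiseux expansions give $|q'(c)|\le C\dist(c,\Sigma)^{-\alpha}$ for some $\alpha\in(0,1)$.
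\end{proof}

\subsection{Reduction to finitely many variables}

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
Put $v=\int_\gamma|V|\,ds$. We may assume that $v$ is small, since otherwise \eqref{eq:loj} holds with a large constant once $0\in\Sigma$.

\emph{Step 1: almost flat graphs.} For $y\in\R^{2m-2}$ near zero, let $h_y$ be the polynomial of degree at most $2m-1$ that vanishes at $0$ and $1$ and whose graph has the values $y$ of $z_1,\dots,z_{m-1}$ at these two points. It depends analytically on $y$, and $h_0=0$. For $w\in H_0^m(0,1)$ and $\lambda\in\R$, set
\[
J(y,\lambda,w)=\Big(\E_m+\frac\lambda2\ell\Big)\big(\operatorname{graph}(h_y+w)\big).
\]
For $u=h_y+w$, the integrand is a quadratic polynomial in $u^{(m)}$ with coefficients analytic in $u',\dots,u^{(m-1)}$. Hence $J$ is analytic near the origin. At the origin, $D_wJ=0$ and $D_w^2J[w,w]=\int_0^1|w^{(m)}|^2$.

By the analytic implicit function theorem, there are $\eps_0\in(0,1)$ and a ball $\mathcal W\subset H_0^m$ around zero with the following properties. For $|y|,|\lambda|\le2\eps_0$ and $w\in\mathcal W$, the function $J$ has bounded first and second derivatives and is uniformly convex in $w$. Moreover, $D_wJ$ has a zero $w_0(y,\lambda)\in\mathcal W$ that is analytic in $(y,\lambda)$. Put
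\[
\Phi(y,\lambda)=J(y,\lambda,w_0(y,\lambda)),\qquad R=J-\Phi,\qquad d=\norm{D_wJ(y,\lambda,w)}_{(H_0^m)^*}.
\]
Uniform convexity gives $\norm{w-w_0}_{H^m}\le Cd$. Since $R$ and its full differential vanish at $w=w_0$,
\begin{equation}\label{eq:R}
|R|\le Cd^2,\qquad|D_{(y,\lambda)}R|\le Cd,\qquad d\le C .
\end{equation}

\emph{Step 2: cutting the network.} Divide each curve into $n$ pieces of equal length, and identify $\R^2$ with $\mathbb C$. Each piece has length at most $2\Lambda/n$ and energy at most $\Lambda$. By Lemma~\ref{lem:compact}(1), we can fix $n=n(\Lambda)$ so large that each piece is parametrized by
\begin{equation}\label{eq:piece}
[0,1]\ni x\mapsto o+c\,\big(x+\mathrm i\,(h_y+w)(x)\big),
\end{equation}
with $|y|<\eps_0$, $w\in\mathcal W$ and $r^{2m-2}<\eps_0$. Here $o$ is the initial point of the piece, $c$ is its chord, and from now on $r=|c|$. The entries of $y$ are the values at the two ends of the piece of
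\begin{equation}\label{eq:y}
y_1=\theta-\arg c,\qquad y_i=r^{i-1}z_i\quad(2\le i\le m-1).
\end{equation}
The energy of the piece is $r^{3-2m}J(y,r^{2m-2},w)$. A variation $\dot w\in H_0^m$ moves the piece with speed at most $Cr\norm{\dot w}_{H^m}$ and gives no boundary terms in \eqref{eq:var}. Therefore
\begin{equation}\label{eq:d}
d\le Cr^{2m-2}v .
\end{equation}

Let $q(\gamma)$ be the list of the chords of all pieces and of the values of $z_1,\dots,z_{m-1}$ at all division points and ends. We regard angles as points of the unit circle. For $i\ge2$ we replace $z_i$ by the coordinate $\kappa_i\in(-1,1)$ defined by
\[
z_i=\kappa_i(1-\kappa_i^2)^{-m}.
\]
Let $Q$ be the set of all lists $q$ with the following properties:
\begin{itemize}
\item the sums of the chords along the curves are the chords of some element of $\X$;
\item the values at the ends, in the inward orientation, define a point of $M$;
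\item on each piece $0<r^{2m-2}<\eps_0$ and $|y|<\eps_0$, with $y$ given by \eqref{eq:y};
\item the number $f(q)=\sum_{\text{pieces}}r^{3-2m}\Phi(y,r^{2m-2})$ satisfies $|f(q)|<\Lambda+1$.
\end{itemize}
The set $Q$ is open in a product of an affine space, a copy of $M$, circles and intervals. Hence it is a bounded definable analytic manifold, and $f$ is bounded, definable and analytic. Neither depends on $\gamma$. By \eqref{eq:R} and \eqref{eq:d},
\begin{equation}\label{eq:Ef}
|\E(\gamma)-f(q(\gamma))|\le Cv^2 .
\end{equation}
In particular $q(\gamma)\in Q$, because $v$ is small.

\emph{Step 3: the gradient of $f$.} Consider a path in $Q$ through $q(\gamma)$ with velocity $\dot q$. We claim that, on each piece,
\begin{equation}\label{eq:ydot}
|\dot c|+r|\dot y|\le C|\dot q| .
\end{equation}
By \eqref{eq:y}, we have $r|\dot y_1|\le r|\dot\theta|+|\dot c|$ and $r|\dot y_i|\le C|\dot c|+r^i|\dot z_i|$ for $i\ge2$. Since $r^{i-1}(1+|z_i|)\le2$,
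\[
r^i\le C(1+|z_i|)^{-1-\frac1m},\qquad\text{while}\qquad|\dot z_i|\le C(1+|z_i|)^{1+\frac1m}|\dot\kappa_i| .
\]
This proves \eqref{eq:ydot}.

Now deform $\gamma$ along the path, keeping $w$ fixed in \eqref{eq:piece} on each piece. We move the ends within $\X$ by means of a fixed linear right inverse of the map from $K$ onto its space of chords. This determines the points $o$, with $|\dot o|\le C|\dot q|$. By \eqref{eq:ydot}, the variation field satisfies $|\varphi|\le C|\dot q|$.

Apply \eqref{eq:var} to each piece. At a division point the two boundary terms cancel, because $\gamma$ is smooth and the adjacent pieces share $\varphi$ and $\delta z_1,\dots,\delta z_{m-1}$. The terms at the ends of the network vanish by the Neumann conditions. Hence $|\delta\E|\le Cv|\dot q|$. On the other hand, by \eqref{eq:R}, \eqref{eq:d} and \eqref{eq:ydot},
\[
|\delta\E-Df[\dot q]|=\Big|\sum_{\text{pieces}}\delta\big(r^{3-2m}R(y,r^{2m-2},w)\big)\Big|
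\le C\sum_{\text{pieces}}r^{2-2m}d\,\big(|\dot c|+r|\dot y|\big)\le Cv|\dot q| .
\]
Thus $|\nabla f(q(\gamma))|\le Cv$.

\emph{Step 4: conclusion.} Apply Lemma~\ref{lem:kurdyka}. Since $f$ is bounded, we may assume $\alpha\ge\frac12$. By \eqref{eq:Ef}, $\dist(\E(\gamma),\Sigma)\le Cv^{1/\alpha}+Cv^2\le Cv^{1/\alpha}$.
\end{proof}

\begin{corollary}\label{cor:length}
Every solution with $\E(\gamma_{t_1})\le\Lambda$ satisfies, for $0<t_1<t_2<T_{\max}$,
\[
\int_{t_1}^{t_2}\big(\norm V_{L^1}+\norm V_{L^2}\big)\,dt\le C(\Lambda)\big(\E(\gamma_{t_1})-\E(\gamma_{t_2})\big)^{1-\alpha}.
\]
\end{corollary}

\begin{proof}
We have $\norm V_{L^1}\le\sqrt{2\Lambda}\,\norm V_{L^2}$. So \eqref{eq:energy} and \eqref{eq:loj} give
\[
\norm V_{L^2}\le-C\dist(\E,\Sigma)^{-\alpha}\frac{d\E}{dt}
\]
whenever $\E\notin\Sigma$. On a time interval where $\E$ is constant, $V=0$. Finally, the integral of $\dist(\cdot,\Sigma)^{-\alpha}$ over an interval of length $h$ is at most $Ch^{1-\alpha}$.
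\end{proof}

\section{Long-time behavior}

Corollary~\ref{cor:length} controls only the normal motion. To obtain convergence we must also prevent the ends from sliding along the curves.

\begin{definition}
A network, possibly with collapsed curves, is \emph{transversal} if $\xi=0$ is the only element of $K$ that takes the same value at the two ends of each collapsed curve and satisfies $\ip{\xi^j,\nu^j}=0$ at the ends of all other curves.
\end{definition}

A regular network is transversal exactly when it is non-degenerate.

\begin{lemma}\label{lem:trap}
For each transversal network $\gamma_*$ there is $\eta_0>0$ with the following property. Let $(\gamma_t^n)_{t\in[t_n,t_n']}$ be smooth solutions with uniformly bounded energy that stay $\eta_0$-close to $\gamma_*$ in $C^1$. Assume that
\[
\gamma^n_{t_n}\to\gamma_*\ \text{ in }C^1,\qquad\int_{t_n}^{t_n'}\norm V_{L^1}\,dt\to0,
\]
and that the curves which are collapsed in $\gamma_*$ have lengths tending to zero uniformly on $[t_n,t_n']$. Then $\gamma^n_{t_n'}\to\gamma_*$ in $C^1$.
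\end{lemma}

\begin{proof}
We may pass to subsequences freely. Constants depend only on $\gamma_*$, and $\eps$ denotes a quantity that tends to zero with $\eta_0$.

Extend a non-collapsed curve of $\gamma_*$ by tangent segments to a $C^1$ curve $\overline\gamma$. Choose a smooth unit field $\nn$ with $\ip{\nn,\nu}\ge\frac12$ along it. The map $\Psi(x,y)=\overline\gamma(x)+y\nn(x)$ is a local $C^1$ diffeomorphism near $\{y=0\}$. For small $\eta_0$, the corresponding curve of $\gamma_t^n$ lifts uniquely through $\Psi$ to a curve $C^1$-close to $x\mapsto(x,0)$. The lift is the graph of a function $g_n(t,\cdot)$ with $|\pax g_n|\le\eps$. The endpoints of its domain differ from $0$ and $1$ by at most $C_0|p(\gamma_t^n)-p(\gamma_*)|$. Moreover, $\ip{\nn,\nu}\pat g_n=V$.

We may assume that
\[
\rho=\lim_n\max_{t\in[t_n,t_n']}|p(\gamma_t^n)-p(\gamma_*)|\le C\eta_0
\]
exists. On a compact interval $I'\subset(C_0\rho,1-C_0\rho)$, the function $g_n$ is defined at all times if $n$ is large, and
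\[
\sup_t\int_{I'}|g_n(t,x)|\,dx\le\int_{I'}|g_n(t_n,x)|\,dx+C\int_{t_n}^{t_n'}\norm V_{L^1}\,dt\to0 .
\]
Let $\widehat\gamma$ be a $C^1$ limit of networks $\gamma^n_{t_n''}$ with $t_n''\in[t_n,t_n']$, as provided by Lemma~\ref{lem:compact}(2). Its graph functions vanish on $[C_0\rho,1-C_0\rho]$ and have slope at most $\eps$. So they are bounded by $C\eps\rho$. Since the tangent of $\overline\gamma$ is continuous, $\xi=p(\widehat\gamma)-p(\gamma_*)\in K$ satisfies $|\ip{\xi^j,\nu_*^j}|\le C\eps\rho$ at the ends of the non-collapsed curves. It takes the same value at the two ends of each collapsed curve. Transversality gives $|\xi|\le C\eps\rho$.

Choose $t_n''$ where the maximum defining $\rho$ is attained. Then $\rho\le C\eps\rho$, so $\rho=0$ if $\eta_0$ is small. Now choose $t_n''=t_n'$. Then $\widehat\gamma$ has the same ends as $\gamma_*$, and its graph functions vanish identically. Both networks have constant speed, so $\widehat\gamma=\gamma_*$.
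\end{proof}

A \emph{limit network} of a maximal solution is a $C^1$ limit of $\gamma_{t_n}-\xi_n$, where $t_n\to T_{\max}$ and $\xi_n\in K_0$. Limit networks exist by Lemma~\ref{lem:compact}(2). The next result holds whether $T_{\max}$ is finite or not.

\begin{proposition}\label{prop:limit}
Let $\gamma_*$ have the largest number of non-collapsed curves among the limit networks of a maximal solution. If $\gamma_*$ is transversal, then $\gamma_t$ converges in $C^{m-1}$ as $t\to T_{\max}$ to a translate of $\gamma_*$ by an element of $K_0$.
\end{proposition}

\begin{proof}
Put $\gamma_t^n=\gamma_t-\xi_n$, where $\gamma^n_{t_n}\to\gamma_*$. Let $\eta\le\eta_0$ be positive and smaller than all positive lengths in $\gamma_*$. We claim that $\norm{\gamma_t^n-\gamma_*}_{C^1}<\eta$ on $[t_n,T_{\max})$ for large $n$.

Otherwise, along a subsequence, there is a first time $t_n'>t_n$ at which this distance equals $\eta$. In a limit network obtained from times in $[t_n,t_n']$, the non-collapsed curves of $\gamma_*$ are still non-collapsed. By the choice of $\gamma_*$, all other curves are collapsed. Hence their lengths tend to zero uniformly on $[t_n,t_n']$. By Corollary~\ref{cor:length} and Lemma~\ref{lem:trap}, $\gamma^n_{t_n'}\to\gamma_*$, which is a contradiction.

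The claim shows that $\gamma_t$ is Cauchy in $C^1$. It is bounded in $H^m$ near $T_{\max}$, so it converges in $C^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The two alternatives exclude each other. If (2) fails, there is a non-degenerate limit network. By Proposition~\ref{prop:limit}, $\gamma_t$ converges in $C^1$ to a non-degenerate network $\gamma_\infty$, which is an initial datum. Let $U$ and $T$ be given by Proposition~\ref{prop:local} for $\gamma_\infty$. Since $\gamma_t\in U$ for all $t$ near $T_{\max}$, we get $T_{\max}=+\infty$. Moreover, $\gamma_{t+T}=S(T)\gamma_t\to S(T)\gamma_\infty$ in $C^\infty$, so the convergence is smooth. The limit satisfies the boundary conditions, and $V=0$ by \eqref{eq:energy}.
\end{proof}

\begin{corollary}[Stability]\label{cor:stability}
Consider $H^m$ networks that satisfy the Dirichlet conditions. Let $\gamma_*$ be a non-degenerate one that minimizes $\E$ in a $C^1$-neighborhood, and let $\eta>0$. Then every such network close enough to $\gamma_*$ in $H^m$ generates a global solution, which stays $\eta$-close to $\gamma_*$ in $C^1$ and converges smoothly.
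\end{corollary}

\begin{proof}
We may take $\eta$ small. Suppose that data $\gamma_0^n\to\gamma_*$ in $H^m$ give solutions which first reach distance $\eta$ at times $t_n'$. Choose $t_n\in(0,t_n')$ with $\gamma^n_{t_n}\to\gamma_*$. By Theorem~\ref{thm:short}, $\E(\gamma_*)\le\E(\gamma_t^n)\le\E(\gamma_0^n)\to\E(\gamma_*)$ on $[t_n,t_n']$. Corollary~\ref{cor:length} and Lemma~\ref{lem:trap} give a contradiction. So the solution stays $\eta$-close to $\gamma_*$, and alternative (1) of Theorem~\ref{thm:long} holds.
\end{proof}

\section{Application to networks with prescribed angles}\label{sec:angles}

\subsection{Angle conditions}
An \emph{angle problem} is given by a finite connected graph with $N$ edges, where loops and multiple edges are allowed. The ends at each vertex must coincide. A vertex is either \emph{pinned} at a given point or \emph{free}, and free vertices have at least two ends. At each vertex, the oriented angles between the tangents $\tau^j$ are prescribed. A pinned vertex may also be \emph{clamped}, which means that these tangents are themselves prescribed. There are no Dirichlet conditions of higher order.

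These conditions are admissible. The Neumann conditions are
\begin{equation}\label{eq:angleN}
\sum_{j\in v}F^j=0\ \ (v\text{ free}),\qquad\sum_{j\in v}P_1^j=0\ \ (v\text{ not clamped}),\qquad P_i^j=0\ \ (i\ge2).
\end{equation}

\begin{definition}
An angle problem is \emph{convex} if at each free vertex the consecutive angles are smaller than $\pi$. Equivalently, the tangents at that vertex lie in no closed half-plane through the origin.

It is \emph{non-resonant} if $\beta_1+\dots+\beta_n\notin\pi\mathbb Z$ whenever $v_1,\dots,v_n$ are distinct free vertices, $n\ge1$, and each $\beta_l$ is the oriented angle between two distinct ends at $v_l$.
\end{definition}

For a given graph, the resonant angles form a finite union of hypersurfaces in the torus of all angles. In a convex or non-resonant problem, each free vertex has two non-parallel tangents. So every regular network satisfying the Dirichlet conditions is non-degenerate.

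\subsection{Contractions}
Let $\gamma_*$ be a $C^1$ limit of regular networks $\gamma^n$ that have bounded energy and satisfy the Dirichlet conditions of an angle problem. A \emph{cluster} is a connected component of the graph formed by all vertices and the collapsed curves of $\gamma_*$.

The \emph{contracted problem} has the clusters as vertices and the non-collapsed curves as edges. A cluster is pinned, or clamped, if it contains a vertex of that kind. The prescribed positions, angles and tangents are those of $\gamma_*$.

\begin{lemma}\label{lem:contract}
If the original problem is convex, or non-resonant, then the contracted problem is an angle problem with the same property. In particular, $\gamma_*$ is transversal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}(2), the oscillation of the tangent tends to zero on each collapsing curve.

Suppose that the problem is convex. Fix a free cluster and a unit vector $w$. Along a subsequence, the same vertex $v$ of the cluster maximizes $\ip{\gamma^n(v),w}$. By convexity, along a further subsequence the same end $j$ at $v$ satisfies $\ip{\tau^j,w}\ge c>0$. If the curve issuing from $j$ collapsed, its other end would be a vertex of the cluster lying strictly farther in the direction $w$ for large $n$. This is impossible. So $j$ is an end in the contracted problem, and $\ip{\tau_*^j,w}\ge c$. Since $w$ is arbitrary, the contracted problem is convex.

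Suppose that the problem is non-resonant. The tangents at the two ends of a collapsing curve become opposite. So, along a cycle in a free cluster, the sum of the angles would belong to $\pi\mathbb Z$. Hence each free cluster is a tree. A tree with $l$ vertices uses $2l-2$ ends, so at least two ends remain at the contracted vertex. Modulo $\pi$, the angle between two of them is a sum of original angles, one for each vertex on the path that joins them in the tree. Distinct clusters are disjoint, so the contracted problem is non-resonant.

Finally, an element $\xi$ as in the definition of transversality is constant on each cluster. It vanishes on pinned clusters. On a free cluster it is orthogonal to two independent normals, so it vanishes there too.
\end{proof}

\begin{definition}
The \emph{flow with contractions} follows the maximal solution. If $T_{\max}$ is finite, it restarts from $\lim_{t\to T_{\max}}\gamma_t$ with the maximal solution of the contracted problem, and so on. A contracted curve is kept as a constant map at the position of its vertex. If no curve remains, the network is a pinned point and stays constant.
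\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:contract}, every limit network is transversal. By Proposition~\ref{prop:limit}, the maximal solution has a limit $\gamma_*$ in $C^{m-1}$. Moreover, $\gamma_*\in H^m$ and $\E(\gamma_*)\le\lim_t\E(\gamma_t)$.

If $T_{\max}$ is finite, Theorem~\ref{thm:long} shows that at least one curve of $\gamma_*$ is collapsed. The other curves form a non-degenerate $H^m$ network that satisfies the Dirichlet conditions of the contracted problem. Theorem~\ref{thm:short} restarts the flow uniquely, continuously in $C^1$ and without increase of energy. The new problem is again convex or non-resonant, and it has fewer edges. Hence, after at most $N$ contractions, the solution is global. By the first paragraph, it converges to a network $\gamma_\infty$.

It remains to prove that $\gamma_\infty$ is critical for its contracted problem. By \eqref{eq:energy}, there are times $t_n\to+\infty$ with $\norm V_{L^2}\to0$. By Lemma~\ref{lem:compact}(3), the non-collapsing curves converge along $t_n$ in $C^{2m-1}$ to smooth curves with $V=0$. So the third condition in \eqref{eq:angleN} passes to the limit.

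Fix a cluster. Let $\varphi$ be an infinitesimal rigid motion of the plane, with angular velocity $\omega$, that is compatible with the cluster. This means that $\varphi$ vanishes at the position of the cluster if it is pinned, and that $\varphi=0$ if it is clamped. Put $G^j=\ip{F^j,\varphi^j}+\omega P_1^j$ at time $t_n$. By \eqref{eq:angleN}, the sum of $G^j$ over all ends at the vertices of the cluster is zero. The energy of each curve is invariant under rigid motions. So, by \eqref{eq:var}, the sum over the ends of the collapsing curves is $O(\norm V_{L^1})$. Hence the sum over the remaining ends tends to zero. As $\varphi$ varies, this gives the first two conditions in \eqref{eq:angleN} at the contracted vertex.
\end{proof}

\subsection{Degeneration in finite time}
We conclude by showing that neither kind of degeneration can be removed from Theorem~\ref{thm:long}, and that contractions do occur in Theorem~\ref{thm:global}.

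\begin{proposition}\label{prop:examples}
For every $m\ge2$ there are solutions with $T_{\max}<+\infty$ of each of the following kinds.
\begin{enumerate}
\item A triod with $120^\circ$ angles and pinned endpoints, in which one curve collapses.
\item A curve with one end pinned and the other on a line, whose length stays bounded below while $\sigma\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pin the endpoints at the vertices of an equilateral triangle centered at the origin, one of which is $(0,-1)$. The straight triod $\gamma_*$ with junction at the origin has energy $\frac32$. It is the unique minimizer, because the origin is the unique minimum point of the sum of the distances to the three vertices. For the same reason, if $\eps>0$ is small, every triod with energy below $\frac32+\eps$ has all its lengths at least $\frac12$. By Theorem~\ref{thm:loj}, we may also assume that there is no critical value in $(\frac32,\frac32+\eps)$.

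For small $h>0$, perturb $\gamma_*$ to a smooth $120^\circ$ triod with junction at $(0,2h)$, symmetric about the vertical axis, with energy below $\frac32+\eps$. By Theorem~\ref{thm:long}, its flow is global and converges to $\gamma_*$. By uniqueness it stays symmetric, so its lower curve is always a vertical segment. Let $T<+\infty$ be the first time at which the junction reaches $(0,h)$.

For $t<T$, remove the part of that segment below $(0,h)$. All the $P_i$ vanish on a segment, so we obtain a solution with an endpoint pinned at $(0,h)$. Its lower curve collapses at time $T$.

(2) Pin the initial end at $(0,h)$ with $h>0$, constrain the terminal end to the horizontal axis, and impose no other Dirichlet condition. Then $\ell\ge h$, and non-degeneracy means that the terminal tangent is not horizontal. By Lemma~\ref{lem:compact}(1), there is $\Lambda>0$ such that $\theta$ oscillates by less than $\pi/4$ on every curve with $\E<\Lambda$.

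Take a short and slightly bent circular arc with energy below $\Lambda$ that lies under the axis and has both ends on it. Prolong it a little at its initial end, and translate it horizontally so that it starts at a point $(0,h)$ with $h>0$. This is an initial datum with energy below $\Lambda$, and $\pax\gamma(1)$ has positive vertical component. The sign of this component is preserved by the flow.

Suppose that $T_{\max}=+\infty$. By \eqref{eq:energy} and Lemma~\ref{lem:compact}(3), we obtain a limit curve with energy below $\Lambda$ on which $F$ is constant. By the Neumann conditions, $F$ is vertical and $P_1,\dots,P_{m-1}$ vanish at both ends. At an end, $\ip{F,\tau}=L\ge\frac12$, so $F\ne0$. Moreover,
\[
0=\int\pas P_1\,ds=-\Big\langle F,\int\nu\,ds\Big\rangle .
\]
Hence the chord of the limit is parallel to $F$, and it points vertically downward. Since $\theta$ oscillates by less than $\pi/4$, the vector $\pax\gamma(1)$ of the limit has negative vertical component. This is a contradiction. So $T_{\max}$ is finite, and $\sigma(\gamma_t)\to0$ by Theorem~\ref{thm:long}.
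\end{proof}

Starting these solutions at a small positive time gives smooth data that satisfy all boundary conditions. So the examples also belong to the class considered in \cite{BP26}.

\end{document}
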